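# A one-substitution proof of the partition formulas for nested and latent nested processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camerlenghi, Dunson, Lijoi, Prünster and Rodríguez computed the law of the partition generated by two samples from a nested process and from a latent nested process. We give one short proof of both theorems, under their original hypotheses. Its only input from point process theory is the Laplace functional that characterises a Poisson process. We insert a test function that makes the exponent linear, with one variable for each block of the partition, and read off one coefficient.

## 1. The theorem

### The model

Let $Q_0$ be a non-atomic probability measure on a Polish space $\mathbb X$. Let $c,c_0>0$ and $\gamma\ge0$. Let $\rho$ and $\rho_0$ be non-negative measurable functions on $(0,\infty)$, each with infinite integral and each integrable against $\min(1,s)$. Put

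$$
\psi(u)=\int_0^\infty(1-e^{-us})\rho(s)\,ds,\qquad
\tau_m(u)=\int_0^\infty s^me^{-us}\rho(s)\,ds\quad(m\ge1),
$$

and define $\psi_0$ and $\tau^{(0)}_m$ in the same way from $\rho_0$.

A completely random measure with Lévy measure $\theta\rho_0(s)\,ds\,Q_0(dx)$ is a sum $\sum_h s_h\delta_{x_h}$. Its jumps $s_h$ form a Poisson process of intensity $\theta\rho_0(s)\,ds$, and its locations $x_h$ are i.i.d. with law $Q_0$, independent of the jumps. We denote its law by $\mathrm{CRM}(\theta)$. Take the following independent objects:

- $M_1,M_2,\dots$, each with law $\mathrm{CRM}(c_0)$;
- $\mu_S$, with law $\mathrm{CRM}(\gamma c_0)$, so that $\mu_S=0$ when $\gamma=0$;
- a Poisson process $(J_i)$ of intensity $c\rho(s)\,ds$.

The assumptions make $\sum_iJ_i$ and every $M_i(\mathbb X)$ almost surely positive and finite. Given these objects, draw $\mu_1,\mu_2$ independently from $\tilde q=\sum_iJ_i\delta_{M_i}/\sum_iJ_i$, and set

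$$
\tilde p_\ell=\frac{\mu_\ell+\mu_S}{\mu_\ell(\mathbb X)+\mu_S(\mathbb X)},\qquad \ell=1,2.
$$

For $\gamma>0$ this is the *latent nested process* of [1, Definition 1]. For $\gamma=0$ it is the *nested process* of [1, Section 2.1], whose top-level atoms are the i.i.d. random probability measures $M_i/M_i(\mathbb X)$.

Finally, draw $n_1\ge1$ observations from $\tilde p_1$ and $n_2\ge1$ from $\tilde p_2$, all conditionally independently. Let $\Pi$ be the partition of the $n_1+n_2$ sample positions according to equality of the observed values.

### The statement

Fix a partition $\mathcal B$ of these positions into $k$ blocks. Suppose that block $j$ contains $a_j$ positions from the first sample and $b_j$ from the second. Call the block *shared* if $a_jb_j>0$. Define

$$
\pi_1=c\int_0^\infty u\,e^{-c\psi(u)}\tau_2(u)\,du,
$$

$$
\Phi_\theta(m_1,\dots,m_r)=\frac{\theta^r}{\Gamma(m)}\int_0^\infty u^{m-1}e^{-\theta\psi_0(u)}\prod_{j=1}^r\tau^{(0)}_{m_j}(u)\,du,\qquad m=\sum_j m_j,
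$$

and

$$
W(u,v)=\frac{u^{n_1-1}v^{n_2-1}}{\Gamma(n_1)\Gamma(n_2)}\,e^{-c_0[\psi_0(u)+\psi_0(v)+\gamma\psi_0(u+v)]},
$$

$$
K_{a,b}(u,v)=\mathbf 1_{\{b=0\}}\tau^{(0)}_a(u)+\mathbf 1_{\{a=0\}}\tau^{(0)}_b(v)+\gamma\,\tau^{(0)}_{a+b}(u+v).
$$

**Theorem** (Camerlenghi et al. [1]). *For every $\gamma\ge0$, we have $\mathbb P(\tilde p_1=\tilde p_2)=\mathbb P(\mu_1=\mu_2)=\pi_1$, and*

$$
\mathbb P(\Pi=\mathcal B)=\pi_1\,\Phi_{(1+\gamma)c_0}(a_1+b_1,\dots,a_k+b_k)+(1-\pi_1)\,D,
\tag{1}
$$

*where*

$$
D=c_0^k\int_0^\infty\!\!\int_0^\infty W(u,v)\prod_{j=1}^kK_{a_j,b_j}(u,v)\,du\,dv.
$$

This statement contains both theorems of [1], as follows.

**Theorem 1 of [1] is the case $\gamma=0$.** A shared block then has $K_{a_j,b_j}=0$. If no block is shared, the double integral factorises. Hence

$$
D=\mathbf 1_{\{\text{no block is shared}\}}\;\Phi_{c_0}(a_j:a_j>0)\;\Phi_{c_0}(b_j:b_j>0).
$$

In particular, one tie across the samples leaves only the fully exchangeable term in (1). This is the degeneracy of nested processes found in [1].

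**Theorem 2 of [1] is the case $\gamma>0$.** For each unshared block, $K_{a_j,b_j}$ has two terms. Multiply them out, writing $\zeta_j=0$ for the term containing $\gamma$ and $\zeta_j=1$ for the other. With $\bar k=\sum_j\zeta_j$, we get $D=\sum_\zeta I_2(\zeta)$, where

$$
\begin{aligned}
I_2(\zeta)=c_0^k\gamma^{k-\bar k}\int_0^\infty\!\!\int_0^\infty & W(u,v)\prod_{j:\,b_j=0}\tau^{(0)}_{a_j}\big(u+(1-\zeta_j)v\big)\\
&\times\prod_{j:\,a_j=0}\tau^{(0)}_{b_j}\big((1-\zeta_j)u+v\big)\prod_{j\text{ shared}}\tau^{(0)}_{a_j+b_j}(u+v)\,du\,dv.
\end{aligned}
$$

This is the form printed in [1], where $\pi_1$ is called $\pi_1^*$.

## 2. Previous proofs, and what is new

**The original proofs.** In [1], Theorem 1 rests on two preliminary propositions, a formula of James, Lijoi and Prünster [8, Proposition 3], and an absolute continuity argument. Theorem 2 has a separate proof. It uses a further mixed-moment identity, moments of infinitesimal masses, a sum over $2^k$ labellings of the blocks, and a change of variables.

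**The shortest route I know from the literature.** One first splits according to whether the two populations select the same top-level atom. Such allocations go back to the nested Dirichlet process [12], and the same two-term decomposition appears for nested compound random measures in [2, Theorem 2]. One then needs two partition formulas, which contain the real work:

- The formula $\Phi_\theta$ is in Pitman [11, Corollary 6] and in [8].
- The formula $D$, in expanded form and with different parameters, is due to Lijoi, Nipoti and Prünster [10, Proposition 2]. Related results for other vectors of random measures are in [2, 3, 6].

There are two established methods for proving such formulas.

1. *Differentiation and limits* [8, 10]. One surrounds the observed values by small sets and differentiates the Laplace functional once per observation. One then shrinks the sets to remove the unwanted terms.
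2. *Palm calculus* [7, 11], used for grouped data in [4]. Its most economical form combines the Laplace functional with the multivariate Mecke equation [9, Theorem 4.4]. That equation is itself proved from the one-point Mecke equation, using factorial measures and induction.

**What is new.** The contribution is the proof, not the formulas. The substitution (4) below replaces both methods. Because it makes the exponent linear, there are no unwanted terms to remove. Compared with the Palm route, it keeps the Laplace functional, which that route also needs, and dispenses with the Mecke equations. The resulting lemma gives all three quantities $\pi_1$, $\Phi_\theta$ and $D$. We use no result of [1] and no known partition or moment formula.

The sum over distinct indices and the gamma integral in the lemma are standard, and both appear in [11]. Reading factorial moments from a generating functional is also a classical idea [5, Chapter 5]. I have not found it used in this way to prove these theorems.

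## 3. The proof

A Poisson process $(s_h)$ with $\sigma$-finite intensity $\Lambda$ is characterised by

$$
\mathbb E\prod_h g(s_h)=\exp\Big(-\int(1-g)\,d\Lambda\Big)
\quad\text{for all measurable } g \text{ with } 0<g\le1.
\tag{2}
$$

This is the Laplace functional [9, Theorem 3.9], written with $g=e^{-f}$. When $\Lambda$ has finite mass $L$, it is just the series $\sum_m e^{-L}(\int g\,d\Lambda)^m/m!$. The general case follows by multiplying over disjoint pieces of finite mass. It is immediate from (2) that mapping the points maps the intensity, and that pooling independent processes adds their intensities.

For vectors of length $d$ we write $s^\alpha=\prod_\ell s_\ell^{\alpha_\ell}$, with $0^0=1$, and $\alpha!=\prod_\ell\alpha_\ell!$.

**Lemma.** *Let $(s_h)$ be a Poisson process on $[0,\infty)^d$ with intensity $\Lambda$, such that $T=\sum_hs_h$ lies in $(0,\infty)^d$ almost surely. Put*

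$$
\Psi(u)=\int(1-e^{-u\cdot s})\,\Lambda(ds),\qquad
\kappa_\alpha(u)=\int s^\alpha e^{-u\cdot s}\,\Lambda(ds).
$$

*Given the points, make independent draws, $n_\ell\ge1$ of each type $\ell=1,\dots,d$. A draw of type $\ell$ picks the index $h$ with probability $s_{h,\ell}/T_\ell$. Fix a partition of the draws into $k$ blocks, and let the vector $\alpha_j\ne0$ count the draws of each type in block $j$. The probability that the ties among the picked indices produce exactly this partition is*

$$
F_\Lambda(\alpha_1,\dots,\alpha_k):=\int_{(0,\infty)^d}e^{-\Psi(u)}\prod_{j=1}^k\kappa_{\alpha_j}(u)\prod_{\ell=1}^d\frac{u_\ell^{n_\ell-1}\,du_\ell}{\Gamma(n_\ell)}.
$$

**Proof.** The partition occurs when the draws in each block pick a common index and different blocks pick different indices. Given the points, its probability is therefore $S/\prod_\ell T_\ell^{n_\ell}$, where

$$
S=\sum_{h_1,\dots,h_k\text{ distinct}}s_{h_1}^{\alpha_1}\cdots s_{h_k}^{\alpha_k}.
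$$

Apply $t^{-n}=\Gamma(n)^{-1}\int_0^\infty u^{n-1}e^{-ut}\,du$ to each $T_\ell$. By Tonelli's theorem, it suffices to show that for each $u\in(0,\infty)^d$,

$$
\mathbb E\big[e^{-u\cdot T}S\big]=e^{-\Psi(u)}\prod_{j=1}^k\kappa_{\alpha_j}(u).
\tag{3}
$$

Take

$$
g(s)=e^{-u\cdot s}\Big(1+\sum_{j=1}^kz_js^{\alpha_j}\Big),\qquad 0\le z_j\le\frac{u^{\alpha_j}}{k\,\alpha_j!}.
\tag{4}
$$

For $\alpha\ne0$, the exponential series gives $u^\alpha s^\alpha/\alpha!\le e^{u\cdot s}-1$. Hence $0<g\le1$ and $\kappa_\alpha(u)\le\alpha!\,\Psi(u)/u^\alpha$. The last quantity is finite because $e^{-\Psi(u)}=\mathbb E\,e^{-u\cdot T}>0$. So (2) reads

$$
\mathbb E\Big[e^{-u\cdot T}\prod_h\Big(1+\sum_{j=1}^kz_js_h^{\alpha_j}\Big)\Big]
=e^{-\Psi(u)}\prod_{j=1}^k e^{z_j\kappa_{\alpha_j}(u)}.
$$

Both sides are power series in $z$ with non-negative coefficients, the left side by Tonelli's theorem. They are finite and equal on the box in (4), so their coefficients agree.

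Compare the coefficients of $z_1\cdots z_k$. On the left, each $z_j$ must come from a different factor $h_j$, which gives $\mathbb E[e^{-u\cdot T}S]$. On the right we get $e^{-\Psi(u)}\prod_j\kappa_{\alpha_j}(u)$. This is (3). ∎

**Proof of the Theorem.** Write $\mu_\ell=M_{L_\ell}$, where the indices $L_1,L_2$ are drawn independently with probabilities proportional to the $J_i$. The Lemma, with $d=1$ and a single block of size two, gives

$$
\mathbb P(L_1=L_2)=\pi_1.
$$

The pair $(L_1,L_2)$ is independent of $(\mu_S,M_1,M_2,\dots)$. We may therefore condition on $(L_1,L_2)=(i,i')$ without changing the law of these measures. Since $Q_0$ is non-atomic, their countably many atom locations are almost surely all distinct. Thus two observations are equal exactly when they pick the same jump.

*Case $i=i'$.* Here $\mu_1=\mu_2$ and $\tilde p_1=\tilde p_2$. All $n_1+n_2$ observations are drawn in proportion to the jumps of $M_i+\mu_S$. These jumps form a Poisson process of intensity $(1+\gamma)c_0\rho_0(s)\,ds$. By the Lemma with $d=1$, the conditional probability of $\{\Pi=\mathcal B\}$ is

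$$
\Phi_{(1+\gamma)c_0}(a_1+b_1,\dots,a_k+b_k).
$$

*Case $i\ne i'$.* Here $\mu_1\ne\mu_2$ and $\tilde p_1\ne\tilde p_2$, since the atoms of $M_i$ have no mass under $M_{i'}+\mu_S$. Record for each atom its pair of masses under $(\mu_1+\mu_S,\ \mu_2+\mu_S)$. A jump $s$ of $M_i$, $M_{i'}$ or $\mu_S$ gives the pair $(s,0)$, $(0,s)$ or $(s,s)$, respectively. These pairs form a Poisson process whose intensity $\Lambda$ is given by

$$
\int f\,d\Lambda=c_0\int_0^\infty\big[f(s,0)+f(0,s)+\gamma f(s,s)\big]\rho_0(s)\,ds.
$$

For this intensity,

$$
\Psi(u,v)=c_0\big[\psi_0(u)+\psi_0(v)+\gamma\psi_0(u+v)\big],\qquad
\kappa_{(a,b)}=c_0K_{a,b}.
$$

By the Lemma with $d=2$, the conditional probability of $\{\Pi=\mathcal B\}$ is $D$.

The two cases have probabilities $\pi_1$ and $1-\pi_1$. This proves (1), and also $\mathbb P(\tilde p_1=\tilde p_2)=\mathbb P(\mu_1=\mu_2)=\pi_1$. ∎

## 4. Any number of samples

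The possibility of treating $d>2$ samples is noted in [1, Section 6]. The same proof gives the formula.

Draw $\mu_\ell=M_{L_\ell}$ for $\ell=1,\dots,d$, and take $n_\ell\ge1$ observations from each $\tilde p_\ell$. Let the vector $\alpha_j$ count the positions from each sample in block $j$ of $\mathcal B$. Put $\lambda(ds)=c\rho(s)\,ds$.

By the one-dimensional Lemma, the ties among $L_1,\dots,L_d$ produce a given partition $\mathcal C=\{C_1,\dots,C_r\}$ of $\{1,\dots,d\}$ with probability $F_\lambda(|C_1|,\dots,|C_r|)$. Given such indices, the mass vectors of the atoms form a Poisson process with intensity $\Lambda_{\mathcal C}$, where

$$
\int f\,d\Lambda_{\mathcal C}=c_0\int_0^\infty\Big[\sum_{i=1}^r f(s\mathbf 1_{C_i})+\gamma f(s,\dots,s)\Big]\rho_0(s)\,ds
$$

and $\mathbf 1_C$ is the indicator vector of $C$. The $d$-dimensional Lemma now gives

$$
\mathbb P(\Pi=\mathcal B)=\sum_{\mathcal C}F_\lambda(|C_1|,\dots,|C_r|)\;F_{\Lambda_{\mathcal C}}(\alpha_1,\dots,\alpha_k).
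$$
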